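\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\S{\Sigma}
\def\e{\epsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\a{\alpha}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Double-dome quasisymmetric spheres]{A short proof of Vellis's theorem on double-dome quasisymmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a planar Jordan domain $\Omega$ and $\a\in(0,1)$, the graphs of $\pm\dist(\cdot,\partial\Omega)^{\a}$ over $\overline{\Omega}$ form a topological sphere. Vellis determined the domains for which this sphere is quasisymmetric to $\mathbb{S}^2$, and showed that it is then Ahlfors $2$-regular. We give a short proof of his theorem by studying the horizontal slices of the surface.
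\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The quasisymmetric images of the circle were characterized by Tukia and V\"ais\"al\"a \cite{TV}. In dimension two, Bonk and Kleiner \cite{BK} proved that a linearly locally connected (LLC) and Ahlfors $2$-regular metric sphere is quasisymmetric to $\mathbb{S}^2$. Regularity is not necessary in general. Vellis \cite{V} discovered that it is necessary for the double domes
\[ \S(\Omega,t^{\a})=\{(x,z)\in\overline{\Omega}\times\R \colon |z|=\dist(x,\partial\Omega)^{\a}\} \]
over Jordan domains $\Omega\subset\R^2$, which he had studied with Wu in \cite{VW2}.

His theorem involves two conditions on the base. The domain $\Omega$ has the \emph{level quasicircle} (LQC) \emph{property} if, for some $\e_0>0$, the level sets
\[ \g_t=\{x\in\overline{\Omega}\colon \dist(x,\partial\Omega)=t\},\qquad 0\le t\le \e_0, \]
are quasicircles with a common constant. A Jordan curve is a \emph{weak chord-arc curve} if there is $N_0$ such that each of its subarcs of diameter $r\le1$ is a union of at most $N_0/r$ subarcs of diameter at most $r^2$.

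\begin{thm}[{Vellis \cite[Theorem 1.2]{V}}]\label{thm:main}
For every Jordan domain $\Omega$ and every $\a\in(0,1)$, the following three conditions are equivalent.
\begin{enumerate}
\item $\S(\Omega,t^{\a})$ is quasisymmetric to $\mathbb{S}^2$.
\item $\S(\Omega,t^{\a})$ is LLC and $2$-regular.
\item $\Omega$ has the LQC property and its boundary is a weak chord-arc curve.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Theorem 1.1]{V}}]\label{cor:all}
Conditions \textup{(1)} and \textup{(2)} are equivalent for every $\a>0$.
\end{cor}

The proof in \cite{V} compares balls with curvilinear squares on the surface, cuts these into infinitely many generations of smaller pieces, and shows that the level curves in each piece are chord-arc. It relies on the theory of level sets in \cite{VW1} and on several results of \cite{VW2}, among them the relation between the LLC and LQC properties.

We give a proof which needs no decomposition of the surface and no result from these three papers. As in \cite{V}, the implication from (2) to (1) is the Bonk--Kleiner theorem. The rest uses only plane topology, the area and coarea formulas, and two estimates. The first says that an arc of diameter $r$ on a weak chord-arc curve has, at scale $s$, length at most $Cr(\log s/\log r)^{\beta}$ (Lemma \ref{lem:log}). The upper bound for area is then a single integral. The second says that if the surface is LLC, then the level sets $\g_t$ move at bounded speed for small $t$ (Lemma \ref{lem:ascent}). This yields the LQC property, the lower bound for area, and a finite grid of points on which the weak chord-arc condition follows from the Cauchy--Schwarz inequality.

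Several ideas are borrowed. The grid argument is a discrete form of V\"ais\"al\"a's length--area method \cite{Va}, which is also used in \cite{VW2,V}. The iteration of scales in Lemma \ref{lem:log} comes from \cite{V}. Length bounds for level sets of distance functions are classical \cite{OP}; Chazal, Cohen-Steiner and M\'erigot \cite{CCM} express them through covering numbers and combine them with the coarea formula. The slope bound behind Lemma \ref{lem:ascent} is the positive $\mu$-reach condition of \cite{CCL}, and the fact that a level set is a manifold near a point of positive slope goes back to \cite{Fe,Fu}. What we need of these is proved below.

Section \ref{sec:prelim} contains notation and elementary facts on level sets. The weak chord-arc condition is treated in Section \ref{sec:wca}, and the main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

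\subsection{Definitions and notation}
Balls $B(a,r)$ are open and Euclidean, in $\R^2$ or $\R^3$ according to the center. A homeomorphism $F$ between subsets of $\R^3$ is \emph{$\eta$-quasisymmetric}, for a homeomorphism $\eta$ of $[0,\infty)$, if
\[ |a-b|\le \tau|a-c| \quad\text{implies}\quad |F(a)-F(b)|\le\eta(\tau)|F(a)-F(c)|. \]
We call a Jordan curve a \emph{$K$-quasicircle}, $K\ge1$, if any two of its points $x,y$ are the endpoints of a subarc of diameter at most $K|x-y|$. By Ahlfors \cite{Ah}, this agrees quantitatively with the definition by quasiconformal maps. Joining one point of a set to all the others, we see that a subset of a $K$-quasicircle of small diameter $r$ lies in a subarc of diameter at most $2Kr$.

A compact set $X\subset\R^3$ is \emph{$2$-regular} if $\HH^2(X\cap B(a,r))$ is comparable to $r^2$ for $a\in X$ and $0<r\le\diam X$. It is \emph{$\lambda$-LLC}, $\lambda\ge1$, if for all $a\in X$ and $r>0$:
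\begin{itemize}
\item[] ($\mathrm{LLC}_1$) any two points of $X\cap B(a,r)$ lie in a continuum in $X\cap B(a,\lambda r)$;
\item[] ($\mathrm{LLC}_2$) any two points of $X\setminus B(a,r)$ lie in a continuum in $X\setminus B(a,r/\lambda)$.
\end{itemize}
If $X$ is a surface, the continuum in $\mathrm{LLC}_1$ can be taken to be a path, since connected open subsets of $X$ are path connected. The LLC property is preserved by quasisymmetric maps, so every quasisymmetric image of $\mathbb{S}^2$ has it.

\begin{thm}[{\cite[Theorem 1.1 and Lemma 2.5]{BK}}]\label{thm:BK}
A $2$-regular LLC space homeomorphic to $\mathbb{S}^2$ is quasisymmetric to $\mathbb{S}^2$.
\end{thm}

Until Section \ref{sec:other} we fix $\Omega$ and $\a\in(0,1)$, and put
\[ p=1/\a>1,\qquad \G=\partial\Omega,\qquad d(x)=\dist(x,\R^2\setminus\Omega),\qquad R=\max d. \]
The surface $\S=\S(\Omega,t^{\a})$ consists of two closed discs, its upper and lower \emph{sheets}, glued along $\G\times\{0\}$. Hence it is homeomorphic to $\mathbb{S}^2$. Its \emph{slice} at height $z$ is
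\[ S_z=\g_{|z|^p}\times\{z\}. \]
The constants implicit in $\lesssim$ and $\simeq$ may depend on $\Omega$, $\a$ and the constants in the hypotheses, but not on the points, arcs or scales considered.

\subsection{Geometry of level sets}
For each $x\in\overline{\Omega}$ fix a nearest point $x^*\in\G$. On the segment $[x,x^*]$ the function $d$ equals the distance to $x^*$. Thus
\begin{equation}\label{eq:descent}
\dist(x,\g_t)=d(x)-t\qquad\text{for } 0\le t\le d(x).
\end{equation}
The part of $\S$ over $[x,x^*]$ is called the \emph{meridian} of $x$. It is a path which meets each slice $S_z$ with $|z|\le d(x)^{\a}$ once, over the point at distance $|z|^p$ from $x^*$. Meridians are nearly vertical at small heights: since $p>1$, for every $\theta>0$ there is $H>0$ such that
\begin{equation}\label{eq:steep}
\bigl||z|^p-|z'|^p\bigr|\le\theta|z-z'|\qquad\text{for } |z|,|z'|\le H.
\end{equation}
If $0\le t<R$, a line through a maximum point of $d$ meets $\g_t$ on both sides of that point, at distance at least $R-t$ from it. Hence
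\begin{equation}\label{eq:large}
\diam\g_t\ge R\qquad\text{for } 0\le t\le R/2.
\end{equation}

\begin{lem}\label{lem:length}
If $t>0$, $E\subset\g_t$ and $\diam E\le3t$, then $\HH^1(E)\le C\diam E$ with an absolute constant $C$.
\end{lem}

\begin{proof}
For $x\in E$ let $\nu(x)=(x-x^*)/t$, a unit vector. After splitting $E$ into a bounded number of sets, we may assume that $\diam E\le t/2$ and that $|\nu-e|\le1/4$ on $E$ for a fixed unit vector $e$. Let $x,y\in E$. Squaring the inequality $|(y-x)+t\nu(x)|=|y-x^*|\ge t$ gives
\[ \nu(x)\cdot(x-y)\le\frac{|x-y|^2}{2t}\le\frac{|x-y|}{4}. \]
So $e\cdot(x-y)\le|x-y|/2$, and the same holds with $x$ and $y$ exchanged. The orthogonal projection of $E$ to the line $e^{\perp}$ therefore has a $2$-Lipschitz inverse, and $\HH^1(E)\le2\diam E$.
\end{proof}

\begin{rem}\label{rem:reduction}
To prove that $\S$ is LLC or $2$-regular, it is enough to fix any $H>0$ and to consider centers $a=(x,h)$ with $|h|\le H/2$ and radii $r$ below any fixed positive bound. Indeed, let $|h|>H/2$, and let $D_r$ be the part over $B(x,r)$ of the sheet containing $a$. For $r$ small in terms of $H$, the set $D_r$ is a Lipschitz graph over a disc, $\S\setminus D_r$ is a continuum, and
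\[ \S\cap B(a,r)\subset D_r\subset B(a,Lr), \]
where $L$ and the Lipschitz constant depend only on $H$ and $\a$. This gives both properties at such centers. Radii bounded from below affect only the constants, since $\S$ is compact and connected.
\end{rem}

\section{The weak chord-arc condition}\label{sec:wca}

For a subarc $J\subset\G$, let $n(J,s)$ be the least number of subarcs of diameter at most $s$ whose union is $J$. These can be taken consecutive and without overlap. Merging them in groups of $\lfloor s'/s\rfloor$, we obtain
\begin{equation}\label{eq:merge}
n(J,s')\le1+\frac{2s}{s'}\,n(J,s)\qquad\text{for } 0<s\le s'.
\end{equation}
For $q>1$, say that $\G$ satisfies $(W_q)$ if there is $N\ge1$ such that $n(J,r^q)\le Nr^{1-q}$ whenever $r=\diam J\le1$. The weak chord-arc condition is $(W_2)$.

\begin{lem}\label{lem:log}
Let $q>1$. Then $\G$ satisfies $(W_q)$ if and only if there are $C,\beta>0$ such that
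\begin{equation}\label{eq:log}
n(J,s)\le C\,\frac rs\left(\frac{\log s}{\log r}\right)^{\beta}\qquad\text{whenever } \diam J\le r \text{ and } 0<s\le r<1.
\end{equation}
In particular, each $(W_q)$ is equivalent to the weak chord-arc condition.
\end{lem}

\begin{proof}
Taking $s=r^q$ in \eqref{eq:log} gives $(W_q)$, the case $r=1$ being trivial. Conversely, assume $(W_q)$ and let $\diam J\le r<1$. By \eqref{eq:merge} with the scales $(\diam J)^q\le r^q$,
\[ n(J,r^q)\le1+2N\frac{\diam J}{r^q}\le3N\frac{r}{r^q}. \]
Apply this to the resulting subarcs with $r^q$ in place of $r$, and continue. After $k$ steps,
\[ n(J,r^{q^k})\le(3N)^k\,r/r^{q^k}. \]
Let $k\ge0$ be the least integer with $r^{q^k}\le s$. Then $n(J,s)\le3(3N)^kr/s$ by \eqref{eq:merge}, and $q^{k-1}\le\log s/\log r$. This gives \eqref{eq:log} with $C=9N$ and $\beta=\log_q(3N)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

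We show in Proposition \ref{prop:LQC} that $\S$ is LLC if and only if $\Omega$ has the LQC property. Together with Proposition \ref{prop:regular}, this shows that (3) implies (2) in Theorem \ref{thm:main}. Theorem \ref{thm:BK} shows that (2) implies (1). Finally, (1) implies that $\S$ is LLC, so (3) follows from Propositions \ref{prop:LQC} and \ref{prop:necessity}. Corollary \ref{cor:all} is proved in Section \ref{sec:other}.

\subsection{Linear local connectivity and the LQC property}
The following lemma extends \eqref{eq:descent}, up to a constant, to levels above $d(x)$. The idea is that if $d$ grew slowly around a point near $\G$, then $\S$ would have a thin spike there.

\begin{lem}\label{lem:ascent}
If $\S$ is LLC, then there are $A\ge1$ and $t_0>0$ such that
\[ \dist(x,\g_t)\le A|d(x)-t|\qquad\text{for all } x\in\overline{\Omega}\text{ and } 0\le t\le t_0. \]
\end{lem}

\begin{proof}
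Let $\S$ be $\lambda$-LLC and put $\mu=1/(24\lambda)$. Take $H$ from \eqref{eq:steep} with $\theta=\mu/(5\lambda)$, and let $t_0=H^p$.

\medskip
\emph{Claim. If $0<d(x)\le t_0$, $h=d(x)^{\a}$ and $0<r<h/(5\lambda)$, then $d(y)>d(x)+\mu r$ for some $y$ on the circle $\partial B(x,r)$.}
\medskip

Suppose not, and put $z=h-5\lambda r>0$. By \eqref{eq:steep}, $z^p\ge d(x)-\mu r$. So by \eqref{eq:descent}, every point of the circle is within $2\mu r$ of the set $G=\{d\le z^p\}$. Divide the circle into arcs of length less than $\mu r$ by cyclically indexed points $y_i$, and choose $w_i\in G$ with $|w_i-y_i|\le2\mu r$. Then $|w_i-w_{i+1}|<5\mu r$.

We join $w_i$ to $w_{i+1}$ as follows. If $[w_i,w_{i+1}]\subset G$, we use this segment. Otherwise, let $v,v'$ be its first and last points on $\g_{z^p}$. By $\mathrm{LLC}_1$ there is a path from $(v,z)$ to $(v',z)$ in $\S\cap B((v,z),5\lambda\mu r)$, and we replace $[v,v']$ by its projection to the plane. Since $(2+5+5\lambda)\mu\le1/2$, in both cases the resulting path lies in
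\[ \{d^{\a}<z+r\}\cap B(y_i,r/2). \]
The disc $B(y_i,r/2)$ omits $x$ and also contains the $i$-th arc of the circle. Hence these paths form a loop in $B(x,3r/2)$ which winds once around $x$.

Let $V$ be the component of $\{d^{\a}>z+r\}$ containing $x$. It misses the loop, so $V\subset B(x,3r/2)$. The part of the upper sheet over $V$ is open in $\S$, and contains $(x,h)$ but not $(x,-h)$. Its boundary $Z=\partial V\times\{z+r\}$ therefore meets every continuum in $\S$ joining these two points. Take $b\in Z$. Then $Z\subset B(b,4r)$, while both points are at distance at least $h-z-r\ge4\lambda r$ from $b$. This contradicts $\mathrm{LLC}_2$ and proves the claim.

Now suppose that $0<d(x)<t\le t_0$, and let $y$ maximize $d$ on the compact set
\[ \{w\colon d(x)+\mu|w-x|\le d(w)\le t\}, \]
which contains $x$. If $d(y)<t$, the claim at $y$ with a small $r$ gives a point of this set where $d$ is larger. So $y\in\g_t$ and $|y-x|\le(t-d(x))/\mu$, as required with $A=1/\mu$. The case $d(x)=0<t$ follows by continuity in $x$, and the case $t\le d(x)$ is \eqref{eq:descent}.
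\end{proof}

By Lemma \ref{lem:ascent} and \eqref{eq:steep}, if $\S$ is LLC, then for every $\theta>0$ there is $H>0$ such that
\begin{equation}\label{eq:vertical}
\dist(x,\g_{|z|^p})\le\theta|z-h|\qquad\text{whenever } (x,h)\in\S \text{ and } |h|,|z|\le H.
\end{equation}

The next result is due to Vellis and Wu \cite{VW2} when $\G$ is a quasicircle, and to Vellis \cite{V} in general.

\begin{prop}\label{prop:LQC}
The surface $\S$ is LLC if and only if $\Omega$ has the LQC property.
\end{prop}

\begin{proof}
Suppose that $\S$ is $\lambda$-LLC. Take $H$ from \eqref{eq:vertical} with $\theta=1/(8\lambda)$ and put $\delta_0=H/(2\lambda)$. Let $t=z^p$, where $0\le z\le H/2$ is so small that $t<t_0$ and $3At<\delta_0$. By a \emph{$\delta$-chain} we mean a finite sequence whose consecutive points are less than $\delta$ apart.

\emph{Step 1. Points $x,y\in\g_t$ with $|x-y|<\delta\le\delta_0$ lie in a continuum in $\g_t$ of diameter at most $8\lambda\delta$.}
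Join $(x,z)$ to $(y,z)$ by a path in $\S\cap B((x,z),\lambda\delta)$. By \eqref{eq:vertical}, its projection stays within $\delta/8$ of $\g_t$. Take a $\delta/4$-chain along the projection and move each of its points to a nearest point of $\g_t$. We get a $\delta/2$-chain from $x$ to $y$ in $\g_t\cap B(x,2\lambda\delta)$. Repeat this for each pair of consecutive points, with $\delta/2$ in place of $\delta$, and so on. Then $x$ and $y$ are joined by arbitrarily fine chains in the compact set $\g_t\cap\overline{B}(x,4\lambda\delta)$, so they lie in one of its components.

\emph{Step 2. The set $\g_t$ is a Jordan curve.}
We may assume $t>0$. Each of the sets $\g_t$ and $\G$ lies within distance $At$ of the other, and $\G$ is connected. Hence any two points of $\g_t$ are joined by a $3At$-chain in $\g_t$, and $\g_t$ is connected by Step 1.

Let $x\in\g_t$. For small $s>0$, Lemma \ref{lem:ascent} gives $y\in\g_{t+s}$ with $|y-x|^2\le A^2s^2<2ts$. The inequality
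\[ d(y)^2>d(w)^2+|y-w|^2 \]
then holds at $w=x$. So it holds in a neighborhood $U\subset\Omega\setminus\{y\}$ of $x$, which we take to be a rectangle in polar coordinates about $y$. For $w\in U$ we have $|y-w^*|\ge d(y)$, so the triangle $y,w,w^*$ has an angle greater than $\pi/2$ at $w$. Moving $w$ slightly along the ray away from $y$ thus brings it closer to $w^*$. Hence $d$ is strictly decreasing on every radial segment of $U$. By continuity and the intermediate value theorem, $\g_t$ is, near $x$, the polar graph of a continuous function. Therefore $\g_t$ is a compact connected $1$-manifold without boundary, that is, a Jordan curve.

A continuum in a Jordan curve which contains $x$ and $y$ contains one of the two arcs between them. So by Step 1, $\g_t$ is a $K$-quasicircle with $K=\max\{8\lambda,\delta_0^{-1}\diam\Omega\}$, and $\Omega$ has the LQC property.

\medskip

Conversely, suppose that $\g_t$ is a $K$-quasicircle for $0\le t\le\e_0$. Choose $H$ so that $H^p\le\min\{\e_0,R/4\}$ and \eqref{eq:steep} holds with $\theta=1$. By Remark \ref{rem:reduction}, we need only consider $a=(x,h)\in\S$ with $|h|\le H/2$ and $r\le\min\{H/2,R/4\}$.

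For $\mathrm{LLC}_1$, take two points of $\S\cap B(a,r)$, at heights $z$ and $z'$. Let $\zeta$ be the number closest to $0$ in the closed interval between $z$ and $z'$. Slide both points along their meridians to $S_\zeta$. By \eqref{eq:steep} they remain in $B(a,5r)$, and they can then be joined by an arc of $S_\zeta$ inside $B(a,15Kr)$.

For $\mathrm{LLC}_2$, use \eqref{eq:large} to find two points of $\g_{H^p}$ at distance at least $R$. Their meridians are at least $R/2$ apart, so one of them, say $m$, misses $B(a,r)$. Let $\rho=r/(3K)$. It suffices to join each $b\in\S\setminus B(a,r)$ to $m$ in $\S\setminus B(a,\rho)$. If $b$ lies above $S_H$ or below $S_{-H}$, slide it along its meridian to that slice; this path avoids $B(a,r)$. So we may assume that $b\in S_z$ with $|z|\le H$. Let $b'$ be the point of $m\cap S_z$. If $b\ne b'$, then one of the two arcs of $S_z$ from $b$ to $b'$ misses $B(a,\rho)$. For otherwise, pick points $c,c'\in B(a,\rho)$, one on each arc. Each arc of $S_z$ from $c$ to $c'$ contains $b$ or $b'$, and so has diameter at least $r-\rho\ge2K\rho>K|c-c'|$, a contradiction.
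\end{proof}

\subsection{Ahlfors $2$-regularity}

\begin{prop}\label{prop:regular}
Condition \textup{(3)} of Theorem \ref{thm:main} implies that $\S$ is $2$-regular.
\end{prop}

\begin{proof}
Let $K$ and $\e_0$ be the LQC constants. By \eqref{eq:log}, $s^2n(J,s)\to0$ as $s\to0$ for each small arc $J$, so $\HH^2(\G)=0$. The function $u=d^{\a}$ is locally Lipschitz in $\Omega$, with $|\nabla u|=\a d^{\a-1}\ge\a R^{\a-1}$ almost everywhere. For Borel sets $W\subset\Omega$, the area and coarea formulas \cite[Chapter 3]{EG} show that the graph of $u$ over $W$ has area
\[ \int_W\sqrt{1+|\nabla u|^2}\simeq\int_W|\nabla u|=\int_0^\infty\HH^1(W\cap\{u=z\})\,dz. \]
Adding the two sheets, we get for $a=(x,h)\in\S$
\begin{equation}\label{eq:coarea}
\HH^2(\S\cap B(a,r))\simeq\int_{h-r}^{h+r}\ell(z)\,dz,\qquad \ell(z)=\HH^1(S_z\cap B(a,r)).
\end{equation}
Since $\S$ is LLC by Proposition \ref{prop:LQC}, we can choose $H$ so that \eqref{eq:vertical} holds with $\theta=1$ and $H^p\le\min\{\e_0,R/2\}$. By Remark \ref{rem:reduction}, we may assume that $|h|\le H/2$ and that $r$ is small.

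\emph{Lower bound.} Let $|z-h|<r/4$. The curve $S_z$ meets $B(a,r/2)$ by \eqref{eq:vertical} and leaves $B(a,r)$ by \eqref{eq:large}. So $\ell(z)\ge r/2$, and the integral in \eqref{eq:coarea} is at least $r^2/4$.

\emph{Upper bound.} We claim that
\begin{equation}\label{eq:slice}
\ell(z)\lesssim r\left(1+\log^+\frac{r}{|z|}\right)^{\beta}\qquad\text{for } z\neq0.
\end{equation}
Put $t=|z|^p$ and $E=\g_t\cap B(x,r)$, so that $\ell(z)\le\HH^1(E)$. If $t\ge r$, then $\HH^1(E)\lesssim r$ by Lemma \ref{lem:length}. If $t<r$, the points $y^*$ with $y\in E$ lie in $\G\cap B(x,2r)$, and hence in a subarc $J$ of diameter at most $\rho=8Kr\le1/2$. Divide $J$ into $n(J,t)$ arcs of diameter at most $t$. The points $y\in E$ for which $y^*$ lies in a given one of these arcs form a set of diameter at most $3t$. So Lemmas \ref{lem:length} and \ref{lem:log} give
\[ \HH^1(E)\lesssim t\,n(J,t)\lesssim\rho\left(\frac{\log t}{\log\rho}\right)^{\beta}
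=p^{\beta}\rho\left(1+\frac{\log(\rho/|z|)}{\log(1/\rho)}\right)^{\beta}, \]
and \eqref{eq:slice} follows. The right side of \eqref{eq:slice} is a nonincreasing function of $|z|$, so its integral over $(h-r,h+r)$ is largest when $h=0$. Thus
\[ \HH^2(\S\cap B(a,r))\lesssim r^2\int_0^1\left(1+\log\frac1\tau\right)^{\beta}d\tau\lesssim r^2. \qedhere \]
\end{proof}

\subsection{V\"ais\"al\"a's method on a finite grid}

\begin{prop}\label{prop:necessity}
If there is an $\eta$-quasisymmetric homeomorphism $F\colon\S\to\mathbb{S}^2$, then $\G$ is a weak chord-arc curve.
\end{prop}

\begin{proof}
Since $\S$ is LLC, Lemma \ref{lem:ascent} applies, and $\G$ is a $K$-quasicircle by Proposition \ref{prop:LQC}. By Lemma \ref{lem:log} it suffices to prove $(W_p)$. Let $J\subset\G$ be an arc of diameter $r$. We may assume that $r^p<\min\{1,t_0\}$, because $n(J,r^p)$ is bounded when $r$ is bounded from below.

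Starting from one end, cut $J$ into consecutive arcs $J_1,\dots,J_N$ of diameter exactly $r^p$ and a remainder of diameter at most $r^p$. Then $n(J,r^p)\le N+1$, and we must show that $N\lesssim r^{1-p}$. Let $x_i$ be the initial point of $J_i$. For $i\ne i'$, one arc of $\G$ between $x_i$ and $x_{i'}$ contains $J_i$ and the other contains $J_{i'}$. Hence
\[ |x_i-x_{i'}|\ge r^p/K=3As,\qquad\text{where } s=\frac{r^p}{3AK}. \]
Let $k=\lfloor s^{\a-1}\rfloor\ge1$, so that $ks\simeq s^{\a}\simeq r$ and $k\simeq r^{1-p}$. For $0\le j\le k$ we have $(js)^p\le s\le t_0$. So Lemma \ref{lem:ascent} gives a point $a_{ij}\in S_{js}$ whose projection is within $As$ of $x_i$. The set $P$ of these $N(k+1)$ points has the following properties:
\begin{enumerate}
\item[(a)] any two of its points are at least $s$ apart, and $|a_{ij}-a_{i,j-1}|\le3As$;
\item[(b)] $\diam P\le r+2As+ks\lesssim ks\le|a_{ik}-a_{i0}|$ for every $i$.
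\end{enumerate}

Put $D=\diam F(P)>0$ and $\delta_{ij}=|F(a_{ij})-F(a_{i,j-1})|$ for $1\le j\le k$. By (a),
\[ \delta_{ij}\le\eta(3A)\,|F(a_{ij})-F(b)|\qquad\text{for all } b\in P\setminus\{a_{ij}\}. \]
The spherical caps $\mathbb{S}^2\cap B\bigl(F(a_{ij}),\delta_{ij}/(2\eta(3A))\bigr)$ are therefore disjoint. Since $\eta(3A)\ge1$, they lie in one ball of radius $2D$, and comparing areas gives $\sum_{i,j}\delta_{ij}^2\lesssim D^2$. On the other hand, (b) and quasisymmetry give
\[ D\lesssim|F(a_{ik})-F(a_{i0})|\le\sum_{j=1}^k\delta_{ij}\qquad\text{for every } i. \]
By the Cauchy--Schwarz inequality,
\[ ND^2\lesssim\sum_{i=1}^N\Bigl(\sum_{j=1}^k\delta_{ij}\Bigr)^2\le k\sum_{i,j}\delta_{ij}^2\lesssim kD^2. \]
Thus $N\lesssim k\simeq r^{1-p}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{The exponents $\a\ge1$}\label{sec:other}
These cases are elementary. For completeness we include the arguments, which follow \cite{VW2,V}.

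\begin{proof}[Proof of Corollary \ref{cor:all}]
By Theorems \ref{thm:main} and \ref{thm:BK}, it remains to show that if $\a\ge1$ and $\S=\S(\Omega,t^{\a})$ is $\lambda$-LLC, then $\S$ is $2$-regular.

For $x\in\g_t$ with $t>0$, the points $(x,\pm t^{\a})$ are $2t^{\a}$ apart. A continuum in $\S$ joining them meets $\G\times\{0\}$, and so has diameter at least $t$. Letting $t\to0$, we see from $\mathrm{LLC}_1$ that $\a=1$.

Let $x,y\in\G$ be distinct, and put $\delta=2|x-y|$ and $B=B((x,0),\lambda\delta)$. There is a path from $(x,0)$ to $(y,0)$ in $\S\cap B$. Suppose that each of the two arcs of $\G$ between $x$ and $y$ has a point outside $B(x,\lambda^2\delta)$. By $\mathrm{LLC}_2$, these two points are joined by a continuum in $\S\setminus B$. The projections of the path and the continuum join interlaced pairs of boundary points in $\overline{\Omega}$, so they meet. This is impossible, since $B$ is symmetric about $\R^2\times\{0\}$. Hence $\G$ is a $4\lambda^2$-quasicircle. It is standard that the closed region bounded by a quasicircle is $2$-regular, and $\S$ is the union of two bi-Lipschitz copies of this region.
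\end{proof}

\end{document}
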